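\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pf}{\noindent{\bf Proof:}\par}

\begin{document}

\title{Real configurations of linear subspaces\\ met by no real rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: real enumerative geometry, rational curve, Hopf fibration.}
\footnotetext{AMS Classification: 14N10, 14N35, 14P05, 14N15.}}

\noindent{\bf Abstract:}

Let $n\geq 3$ be odd. Consider the rational curves of degree $d$ in $\C P^n$ which meet an appropriate number of linear subspaces, some of them real and the others coming in complex conjugate pairs. Assume that at least one subspace is real and that all the real ones have even codimension. We prove that, in every degree, these subspaces can be put in a generic position for which none of the curves is real. This answers, for all these problems, a question of Brugall\'e and Puignau on the existence of lower bounds. In particular, there are $4d$ generic real lines in $\C P^3$ which are met by no real rational curve of degree $d$. When all the subspaces are real, the result extends to curves of any genus. Finally, we show that the rational curves of degree $3m-2$ through $3m+2$ generic real points of $\C P^{2m-1}$ may all be real and may all be non real.

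\section{Statement of the results}

Throughout the paper, $m\geq 2$ and $n=2m-1$. We denote by $c$ the complex conjugation of $\C P^n$, and a subvariety is said to be {\it real} when it is invariant under $c$.

\subsection{Definitions}\label{subsectdef}

Let $d\geq 1$ and let $l=(l_1,\dots,l_\gamma)$ be integers such that $2\leq l_i\leq n$ and
\begin{equation}\label{eqdim}
\sum_{i=1}^\gamma (l_i-1)=(n+1)d+n-3 .
\end{equation}
A {\it configuration} is a tuple $\underline L=(L_1,\dots,L_\gamma)$ of linear subspaces of $\C P^n$, where $L_i$ has codimension $l_i$. Denote by ${\cal C}^d(\underline L)$ the set of irreducible rational curves of degree $d$ which meet every $L_i$.

By Kleiman's transversality theorem (see \cite{Kl}, \cite{FP}), these sets are the fibres of a finite unramified covering of a dense Zariski open set of configurations. The degree of this covering is the Gromov--Witten invariant $N_{d,n}(l)$. After shrinking the open set, each curve of ${\cal C}^d(\underline L)$ is smooth and meets each $L_i$ at a single point. The configurations in this open set are said to be {\it generic}. By shrinking it further, one can make ${\cal C}^d(\underline L)$ avoid any given proper subvariety of the space of rational curves of degree $d$.

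Write $\gamma=r+2s$ and assume that $l_{r+j}=l_{r+s+j}$ for $1\leq j\leq s$. A configuration is {\it real of type $(r,s)$} when $L_1,\dots,L_r$ are real and $L_{r+s+j}=c(L_{r+j})$ for $1\leq j\leq s$. The generic configurations are dense among these. For such a generic $\underline L$, we denote by $R^d(\underline L)$ the number of real curves in ${\cal C}^d(\underline L)$. It is a locally constant function of $\underline L$, and it has the parity of $N_{d,n}(l)$.

\subsection{Real constraints of even codimension}\label{subsecteven}

\begin{theo}\label{maintheo}
Let $n\geq 3$ be odd and let $d$, $l$, $r$, $s$ be as above. Assume that $r\geq 1$ and that $l_1,\dots,l_r$ are even. Then there is a non empty open set of generic real configurations $\underline L$ of type $(r,s)$ for which $R^d(\underline L)=0$.
\end{theo}

Nothing is assumed about the number of conjugate pairs or about the parity of their codimensions.

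\begin{cor}\label{corlines}
For every $d\geq 1$, there are $4d$ generic real lines in $\C P^3$ such that no real rational curve of degree $d$ meets all of them. The same holds for $r\geq 1$ real lines, $s_1$ pairs of conjugate lines and $s_2$ pairs of conjugate points, whenever $r+2s_1+4s_2=4d$. $\square$
\end{cor}

For instance, none of the $80160$ twisted cubics which meet twelve real lines need be real.

\begin{cor}
Under the hypotheses of Theorem \ref{maintheo}, the integer $N_{d,n}(l)$ is even. Moreover, any weighted count of the real curves of ${\cal C}^d(\underline L)$ which is independent of the generic real configuration $\underline L$ of type $(r,s)$ vanishes. $\square$
\end{cor}

Lower bounds for $R^d$ are provided by Welschinger invariants for point constraints in dimensions two and three (\cite{W1}, \cite{W2}), and by real Gromov--Witten invariants when $r=0$ (see \cite{GZ}). In the introduction of \cite{BP}, Brugall\'e and Puignau raised the question of non trivial lower bounds for general real linear constraints, and of the exact minimum of $R^d$. Theorem \ref{maintheo} determines this minimum for all the problems it covers.

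Three earlier vanishing results are close to ours. Eremenko and Gabrielov \cite{EG} treated lines meeting real subspaces of codimension two. Griffin and Hauenstein \cite{GH} found, by a computer search, eight real lines of $\C P^3$ met by no real conic. Koll\'ar \cite{Ko} obtained examples of unbounded degree in $\C P^3$ by putting points on an elliptic quartic and conjugate lines on a quadric without real points. Such a quadric contains no real line, and to my knowledge the first part of Corollary \ref{corlines} was not known for any $d\geq 3$.

The proof relies on the Hopf circle action on $\R P^n$. For linear spaces in place of curves, this symmetry is behind the examples of \cite{EG}, and it is used systematically by Feh\'er and Matszangosz \cite{FM}. When $s=0$, the whole configuration can be made invariant, and a short argument applies to any family of subvarieties.

\begin{theo}\label{theofamily}
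Let $n\geq 3$ be odd. Let $\cal H$ be a $PGL_{n+1}(\C)$-invariant subvariety, of dimension $N$, of a Chow variety of $p$-dimensional cycles of $\C P^n$. Let $r\geq 1$ and let $l_1,\dots,l_r$ be even integers such that $p<l_i\leq n$ and $\sum (l_i-p)\geq N$. Then there is a non empty open set of tuples of real subspaces $L_1,\dots,L_r$, of codimensions $l_1,\dots,l_r$, such that no real member of $\cal H$ meets all of them.
\end{theo}

This applies to the families of smooth space curves of any degree and genus, the constraints being lines. When $s>0$, the configurations we use are not invariant. The conjugate pairs are pushed towards the complex fixed points of the action, and the main task is to show that the drop in dimension caused by the symmetry survives in the limit.

\subsection{Real points as constraints, the case of degree $3m-2$}\label{subsectpoints}

A point of $\C P^n$ has odd codimension, so real points are not allowed in Theorem \ref{maintheo}. There is nevertheless, in each odd dimension, a problem with point constraints for which we can find both the minimum and the maximum of $R^d$. Denote by $C_m=\frac{1}{m+1}\binom{2m}{m}$ the Catalan number.

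\begin{theo}\label{theopoints}
There are $2^{m-1}C_m$ rational curves of degree $3m-2$ through $3m+2$ generic points of $\C P^{2m-1}$. Moreover,

1) there are generic configurations of real points for which all these curves are real;

2) there are generic configurations of real points for which none of them is real.
\end{theo}

These numbers are $4$, $20$, $112$ in $\C P^3$, $\C P^5$, $\C P^7$. For $m=2$, the second part is due to Koll\'ar \cite{Ko}. As for the first part, the equality $R^d=N_{d,n}(l)$ was known to be attained for lines \cite{So1}, for conics \cite{BP} and for plane cubics (see \cite{BP}). Here it is attained in unbounded degree.

\medskip

Section \ref{sectlimits} bounds the dimension of the limits of marked rational curves under a $\C^*$-action. The results of \S\ref{subsecteven} are proved in Section \ref{sectproofs}. Theorem \ref{theopoints} is proved in Section \ref{sectpoints}, which is independent of the other two.

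\section{Limits of marked rational curves under a $\C^*$-action}\label{sectlimits}

\subsection{The complexified Hopf fibration}\label{subsecthopf}

Identify $\R^{n+1}$ with $\C^m$. Its complexification is then $\C^m\oplus\C^m$, and $c([v:w])=[\bar w:\bar v]$. Set
$$U=\{[v:w]\in\C P^n \mid v\neq 0,\ w\neq 0\},\qquad X=\C P^{m-1}\times\C P^{m-1}.$$
The complement of $U$ consists of two conjugate subspaces of codimension $m$, and $\R P^n\subset U$. The group $\C^*$ acts on $\C P^n$ by $z\cdot[v:w]=[zv:w]$, and
$$\pi:[v:w]\in U\mapsto([v],[w])\in X$$
is a principal $\C^*$-bundle. The closure of the fibre over $([v],[w])$ is a line. We call $[v:0]$ and $[0:w]$ the {\it ends} of this fibre.

Define the {\it height} of a point of $U$ by $h([v:w])=\log(\|v\|/\|w\|)$. It vanishes on $\R P^n$, and
\begin{equation}\label{eqaction}
h(z\cdot x)=h(x)+\log|z|,\qquad c(z\cdot x)=\bar z^{-1}\cdot c(x).
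\end{equation}
The unit circle $S^1\subset\C^*$ thus commutes with $c$ and acts freely on $\R P^n$. The quotient is $\Delta=\{([v],[\bar v])\}\subset X$, a copy of $\C P^{m-1}$.

Let $W\subset\C^m$ be a complex subspace of codimension $a$, with $1\leq a\leq m-1$. Then $L_W=P(W\oplus\overline W)$ is a real subspace of $\C P^n$ of codimension $2a$, and
\begin{equation}\label{eqLW}
L_W\cap U=\pi^{-1}\big(P(W)\times P(\overline W)\big).
\end{equation}

\subsection{Lifts of stable maps}

Let $d$ and $l$ satisfy (\ref{eqdim}) and set
$$D=\sum_{i=1}^\gamma l_i=(n+1)d+n-3+\gamma .$$
If $f:\C P^1\to U$ has degree $d$, then $\pi\circ f$ has bidegree $(d,d)$. Denote by $\overline{\cal M}$ the moduli space of genus zero stable maps $(\Sigma,t_1,\dots,t_\gamma,u)$ to $X$ of bidegree $(d,d)$. Since $X$ is homogeneous, this space has the expected complex dimension
$$2md+(2m-2)-3+\gamma=D-1,$$
and the stable maps whose source has $\delta$ nodes form a subvariety of dimension at most $D-1-\delta$, see \cite{FP}, Theorems 2 and 3.

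Let $(\Sigma,\underline t,u)$ be such a stable map. Let $\Sigma'\cong\C P^1$ be an irreducible component of $\Sigma$, and $\Sigma'_0$ be the complement in $\Sigma'$ of the nodes of $\Sigma$. A {\it lift of $u$ over $\Sigma'$} is a map $\tilde u=[F:G]:\Sigma'_0\to U$ such that $\pi\circ\tilde u=u$, where $F$ and $G$ are $\C^m$-valued binary forms of degree $d$, neither of which vanishes at any point of $\Sigma'_0$.

\begin{lemma}\label{lemmafinite}
The lifts of $u$ over $\Sigma'$ form finitely many $\C^*$-orbits.
\end{lemma}
\pf
Write $u|_{\Sigma'}=([F_0],[G_0])$, where the forms $F_0$ and $G_0$ vanish nowhere. A lift is of the form $[PF_0:QG_0]$, where $P$ and $Q$ are scalar forms of prescribed degrees whose zeros are nodes of $\Sigma$. Up to constant factors, there are finitely many such $P$ and $Q$. $\square$

\begin{lemma}\label{lemmaconv}
For $k\geq 1$, let $f_k:\C P^1\to U$ be a map of degree $d$ and let $t_1^k,\dots,t_\gamma^k$ be distinct points of $\C P^1$. After passing to a subsequence, there is $(\Sigma,\underline t,u)\in\overline{\cal M}$ with the following property. For every component $\Sigma'$ of $\Sigma$, there are a lift $\tilde u$ of $u$ over $\Sigma'$ and a sequence $z_k\in\C^*$ such that
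$$z_k\cdot f_k(t_i^k)\longrightarrow\tilde u(t_i)\quad\text{for all $i$ such that } t_i\in\Sigma'.$$
In particular, $\pi(f_k(t_i^k))\to u(t_i)$ for every $i$, and $h(f_k(t_i^k))-h(f_k(t_j^k))$ is bounded whenever $t_i$ and $t_j$ lie on the same component.
\end{lemma}
\pf
By Gromov's compactness theorem (\cite{MS}, Theorem 5.5.5), a subsequence of the marked maps $\pi\circ f_k$ converges to a stable map $(\Sigma,\underline t,u)$. For each component $\Sigma'$, there are then isomorphisms $\phi_k:\Sigma'\to\C P^1$ such that $\pi\circ f_k\circ\phi_k$ converges to $u$ uniformly on compact subsets of $\Sigma'_0$, and such that $\phi_k^{-1}(t_i^k)\to t_i$ whenever $t_i\in\Sigma'$.

Fix a norm on the space of $\C^m$-valued forms of degree $d$ on $\Sigma'$. Choose $z_k$ so that $z_k\cdot (f_k\circ\phi_k)=[F_k:G_k]$, where $F_k$ and $G_k$ both have norm one. Along a further subsequence, they converge to non zero forms $F$ and $G$, and $([F],[G])=u$ outside a finite set.

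It remains to check that $F$ and $G$ do not vanish on $\Sigma'_0$. Let $t\in\Sigma'_0$. Choose a closed disk $B\subset\Sigma'_0$ around $t$ and a linear form $\xi$ on $\C^m$ such that the first factor of $u$ maps $B$ outside the hyperplane $\{\xi=0\}$. For large $k$, the form $\xi\circ F_k$ has no zero on $B$, because $F_k$ vanishes nowhere and $[F_k]$ converges uniformly on $B$. Its limit $\xi\circ F$ is not identically zero. By Hurwitz's theorem, $\xi(F(t))\neq 0$. The same argument applies to $G$. Hence $\tilde u=[F:G]$ is a lift, and the required convergence holds. $\square$

\subsection{The set of possible limits}

Assume that $r\geq 1$ and set $T=X^r\times(\C P^n)^{2s}$. Denote by $Z\subset T$ the set of points $(x_1,\dots,x_\gamma)$ for which there exist $(\Sigma,\underline t,u)\in\overline{\cal M}$ and $J\subset\{r+1,\dots,\gamma\}$ with the following four properties.

a) For $i\leq r$, one has $x_i=u(t_i)$.

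b) For $j>r$ not in $J$, the point $x_j$ is an end of the fibre of $\pi$ over $u(t_j)$.

c) The component of $\Sigma$ which contains $t_1$ contains no $t_j$ with $j\in J$.

d) If a component $\Sigma'$ contains some $t_j$ with $j\in J$, then there is a lift $\tilde u$ of $u$ over $\Sigma'$ such that $x_j=\tilde u(t_j)$ for all $j\in J$ with $t_j\in\Sigma'$.

\begin{prop}\label{propdim}
The set $Z$ is constructible, of complex dimension at most $D-1$.
\end{prop}
\pf
There are finitely many choices for $J$, for the ends in b), and for the dual tree of $\Sigma$ with its distribution of degrees and marked points. Fix them all, and let $\delta$ be the number of nodes. The parameterized stable maps of this type, together with lifts as in d), form a constructible set. By Chevalley's theorem, so does the set $Y\subset\overline{\cal M}\times T$ of pairs satisfying a)--d).

The image of $Y$ in $\overline{\cal M}$ has dimension at most $D-1-\delta$. The curve $\Sigma$ has $\delta+1$ components, so by c) at most $\delta$ of them occur in d). Once the stable map is fixed, each of these contributes at most one parameter, by Lemma \ref{lemmafinite}. The fibres of $Y\to\overline{\cal M}$ thus have dimension at most $\delta$, and $\dim Y\leq D-1$. The set $Z$ is the union of the images in $T$ of these finitely many sets $Y$. $\square$

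\section{Proofs of Theorems \ref{maintheo} and \ref{theofamily}}\label{sectproofs}

\subsection{Choice of a sequence of configurations}\label{subsectchoice}

We work under the hypotheses of Theorem \ref{maintheo}.

\begin{lemma}\label{lemmachoice}
There are complex subspaces $W_i\subset\C^m$ of codimension $l_i/2$, for $1\leq i\leq r$, and subspaces $\Lambda_j\subset\C P^n$ of codimension $l_j$, for $r<j\leq\gamma$, such that $\Lambda_{j+s}=c(\Lambda_j)$ for $r<j\leq r+s$ and such that
$$S=\prod_{i\leq r}\big(P(W_i)\times P(\overline{W_i})\big)\times\prod_{j>r}\Lambda_j$$
is disjoint from $Z$.
\end{lemma}
\pf
Consider all the products $\prod\big(P(W_i)\times P(W'_i)\big)\times\prod\Lambda_j$ with these codimensions, the subspaces being unrelated to each other. They have codimension $D$ in $T$ and are parameterized by a product of Grassmannians. Those which contain a given point of $T$ form a subvariety of codimension $D$. By Proposition \ref{propdim}, those which meet $Z$ are contained in a proper subvariety.

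The conditions $W'_i=\overline{W_i}$ and $\Lambda_{j+s}=c(\Lambda_j)$ define the fixed locus of an antiholomorphic involution of this product of Grassmannians. This locus is non empty, hence Zariski dense. $\square$

\medskip

Set $\sigma_j=1$ for $r<j\leq r+s$ and $\sigma_j=-1$ for $j>r+s$. By (\ref{eqaction}), for every positive integer $k$, the subspaces $L_{W_i}$ and $k^{\sigma_j}\cdot\Lambda_j$ form a real configuration of type $(r,s)$. It can be made generic by an arbitrarily small perturbation. We can therefore choose generic real configurations $\underline L^k$ of type $(r,s)$ such that, as $k\to\infty$,
\begin{equation}\label{eqseq}
L_i^k\to L_{W_i}\quad (i\leq r),\qquad k^{-\sigma_j}\cdot L_j^k\to\Lambda_j\quad (j>r).
\end{equation}
The complement of $U$ has codimension $m\geq 2$, so the rational curves which meet it form a proper subvariety of the space of rational curves. We may thus also require that all the curves of ${\cal C}^d(\underline L^k)$ lie in $U$.

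\subsection{Proof of Theorem \ref{maintheo}}

Since $R^d$ is locally constant, it is enough to prove that $R^d(\underline L^k)=0$ for large $k$. Assume on the contrary that, for infinitely many $k$, the set ${\cal C}^d(\underline L^k)$ contains a real curve. Let $f_k:\C P^1\to U$ parameterize this curve, and let $f_k(t_i^k)$ be its unique point of intersection with $L_i^k$. By genericity, the points $t_i^k$ are distinct. Let $(\Sigma,\underline t,u)$ be the stable map given by Lemma \ref{lemmaconv}. We are going to construct a point of $S\cap Z$, passing to subsequences whenever needed.

Let $i\leq r$. The curve and the subspace $L_i^k$ are real, so their unique common point $f_k(t_i^k)$ is real. Since $\R P^n$ is compact, these points converge to a point of $L_{W_i}\cap\R P^n\subset U$. By (\ref{eqLW}), the point $x_i=u(t_i)$ belongs to $P(W_i)\times P(\overline{W_i})$.

Let $j>r$ and set $x_j^k=k^{-\sigma_j}\cdot f_k(t_j^k)$. By (\ref{eqseq}), these points converge to a point $x_j\in\Lambda_j$. Thus $x=(x_1,\dots,x_\gamma)$ belongs to $S$. Let $J$ be the set of those $j>r$ for which $x_j\in U$. Property a) holds by construction, and we check the other three.

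b) We have $\pi(x_j^k)=\pi(f_k(t_j^k))\to u(t_j)$. Hence $x_j$ lies on the line joining the two ends of the fibre over $u(t_j)$. If $j\notin J$, it is one of these ends.

c) If $j\in J$, then $h(x_j^k)$ is bounded, so that $h(f_k(t_j^k))=h(x_j^k)+\sigma_j\log k$ is unbounded. On the other hand, $h(f_k(t_1^k))=0$ because $f_k(t_1^k)$ is real. By Lemma \ref{lemmaconv}, the points $t_1$ and $t_j$ lie on different components.

d) Let $\Sigma'$ be a component which contains some $t_j$ with $j\in J$, and let $z_k$, $\tilde u$ be given by Lemma \ref{lemmaconv}. The heights of the corresponding points $f_k(t_j^k)$ have bounded differences, so all these indices $j$ have the same sign $\sigma_j=\sigma$. For each of them,
$$x_j^k=(k^{-\sigma}z_k^{-1})\cdot\big(z_k\cdot f_k(t_j^k)\big),$$
where both $x_j^k$ and $z_k\cdot f_k(t_j^k)$ converge in $U$. Since $\pi$ is a principal $\C^*$-bundle, the sequence $k^{-\sigma}z_k^{-1}$ converges to some $z\in\C^*$. Hence $x_j=z\cdot\tilde u(t_j)$ for all these $j$, and $z\cdot\tilde u$ is a lift of $u$ over $\Sigma'$.

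It follows that $x\in S\cap Z$, which contradicts Lemma \ref{lemmachoice}. $\square$

\subsection{Proof of Theorem \ref{theofamily}}

We use the dimension theory of semialgebraic sets, see \cite{BCR}. After replacing $\cal H$ by its closure, we may assume it to be projective. Its real members form a compact semialgebraic set of real dimension at most $N$, and the real points of each of them form a set of real dimension at most $p$. Let $I$ be the set of tuples $(C,x_1,\dots,x_r)$, where $C$ is a real member of $\cal H$ and the $x_i$ are real points of its support. It is compact and semialgebraic, of real dimension at most $N+pr$.

The circle $S^1$ acts on $I$, and it acts freely because $r\geq 1$. The map
$$(C,x_1,\dots,x_r)\in I\mapsto(\pi(x_1),\dots,\pi(x_r))\in\Delta^r$$
is constant on orbits. Its image $K$ therefore satisfies
$$\dim_\R K\leq N+pr-1<\sum_{i=1}^r l_i .$$
Identify $\Delta$ with $\C P^{m-1}$ and let $W_i\subset\C^m$ vary among the subspaces of complex codimension $l_i/2$. The products $\prod P(W_i)$ which contain a given point of $\Delta^r$ form a set of real codimension $\sum l_i$. Hence some such product is disjoint from $K$. By (\ref{eqLW}), no element of $I$ then satisfies $x_i\in L_{W_i}$ for all $i$. Since $I$ is compact, the same holds for all real subspaces $L_i$ close enough to the $L_{W_i}$.

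It remains to rule out intersections at non real points. Let $C\in\cal H$. The subspaces of codimension $l_i$ which meet $C$ form a subvariety of complex codimension $l_i-p$ of the Grassmannian. Those which meet $C$ at two points or more have larger codimension. Indeed, the projection of $C$ from one of its points $x$ has dimension at most $p<l_i$, so that a generic subspace of codimension $l_i$ through $x$ meets $C$ at $x$ only. Since $\sum(l_i-p)\geq N$, there is a dense Zariski open set of tuples $(L_1,\dots,L_r)$ for which every member of $\cal H$ that meets all the $L_i$ meets each of them at a single point.

Take a real tuple in this open set which is close to $(L_{W_1},\dots,L_{W_r})$. A real member of $\cal H$ meeting all the $L_i$ would meet them at real points, and we have seen that this is impossible. $\square$

\section{On real rational curves through $3m+2$ real points}\label{sectpoints}

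In this section, $\gamma=3m+2$ and $d=\gamma-4$. Relation (\ref{eqdim}) then holds with $l_i=n$ for all $i$.

\subsection{Reduction to a system of equations on a Grassmannian}

The reduction is an instance of the Gale transform, see \cite{EP}. Represent the points by vectors $p_1,\dots,p_\gamma\in\C^{2m}$, now in the standard real coordinates. We may assume that the last $2m$ of them form the standard basis, and write
$$p_i=-\sum_{j=1}^{2m}A_{ji}\,p_{m+2+j},\qquad 1\leq i\leq m+2 .$$
The configuration is thus given by a $2m\times(m+2)$ matrix $A$, and it consists of real points when $A$ is real.

Let $G$ be the Grassmannian of $2$-planes in $\C^{m+2}$. It has dimension $2m$ and degree $C_m$. We view its points as tuples $(\lambda_1,\dots,\lambda_{m+2})$ of linear forms on $\C^2$, of rank two, up to $GL_2(\C)$. The Pl\"ucker coordinates are $y_{ab}=\det(\lambda_a,\lambda_b)$. Denote by $E(A)$ the system
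$$\sum_{1\leq a<b\leq m+2}A_{ja}A_{jb}\,y_{ab}^2=0,\qquad 1\leq j\leq 2m,$$
on $G$. It is invariant under the group $H=\{\pm1\}^{m+2}/\pm1$, of order $2^{m+1}$, which changes the signs of the $\lambda_i$. For $\eta\in\{\pm1\}^{m+2}$, denote by $A^\eta$ the matrix $(\eta_iA_{ji})$.

\begin{prop}\label{propgale}
Let $A$ be generic. Then $H$ acts freely on the solutions of $E(A)$, and its orbits are in bijection with the rational curves of degree $d$ through $[p_1],\dots,[p_\gamma]$. Assume moreover that $A$ is real. Then every real solution of $E(A)$ gives a real curve. Conversely, if one of the curves is real, then $E(A^\eta)$ has a real solution for some $\eta$.
\end{prop}
\pf
Let $t_1,\dots,t_\gamma\in\C$ be distinct. By Lagrange interpolation, vectors $v_1,\dots,v_\gamma$ are the values at the $t_i$ of a polynomial of degree at most $\gamma-4$ if and only if
$$\sum_i \frac{g(t_i)}{\prod_{k\neq i}(t_i-t_k)}\,v_i=0$$
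for every polynomial $g$ of degree at most two. Take $v_i=w_i\prod_{k\neq i}(t_i-t_k)\,p_i$ with $w_i\in\C^*$, and set $q_i(t)=w_i(t-t_i)^2$. The condition becomes $\sum q_i(t)p_i=0$, that is,
\begin{equation}\label{eqq}
q_{m+2+j}=\sum_{i=1}^{m+2}A_{ji}\,q_i,\qquad 1\leq j\leq 2m .
\end{equation}
The resulting map $f$, which sends $t_i$ to $[p_i]$, has degree exactly $d$, since no rational curve of smaller degree passes through $\gamma$ generic points.

Regard the $q_i$ as binary quadratic forms. Trivialize $f^*{\cal O}(1)$ at $t_i$ by means of $p_i$. The three coefficient vectors of $(q_1,\dots,q_\gamma)$ then span the space of linear relations between the values at the $t_i$ of the sections of $f^*{\cal O}(1)$. This space does not depend on the coordinate $t$, and together with the $t_i$ it determines the $w_i$ up to a common factor. So a reparameterization of $f$ changes $(q_i)$ by an element of $GL_2(\C)$. Hence the curves are in bijection with the $GL_2(\C)$-orbits of solutions of (\ref{eqq}) made of squares of pairwise independent linear forms.

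Write $q_i=\lambda_i^2$ for $i\leq m+2$. This defines a point $y\in G$ up to the action of $H$. By the Cauchy--Binet formula, the determinant of the quadratic form $\sum_iA_{ji}\lambda_i^2$ is $\sum_{a<b}A_{ja}A_{jb}y_{ab}^2$. Thus $E(A)$ expresses that the right hand sides of (\ref{eqq}) are squares.

We check that, for generic $A$, every solution of $E(A)$ gives pairwise independent linear forms. For each $y\in G$, the system restricts each row of $A$ to a hypersurface, so it imposes $2m=\dim G$ conditions on $A$. Hence, for generic $A$, no solution has a vanishing Pl\"ucker coordinate. This also shows that $H$ acts freely on the solutions. Now let $y$ have no vanishing Pl\"ucker coordinate. The map which sends the $j$-th row of $A$ to $q_{m+2+j}$ is then a linear surjection onto the binary quadratic forms. The matrices $A$ for which $y$ is a solution thus form an irreducible variety, and pairwise independence holds on a non empty open subset of it. The pairs $(y,A)$ for which it fails therefore form a set of dimension smaller than that of the space of matrices, as required.

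Finally, let $A$ be real. A real solution of $E(A)$ gives real forms $q_i$, hence a real map $f$. Conversely, a smooth real rational curve through the real points $[p_i]$ has a real parameterization with all $t_i$ real. The $q_i$ are then real, so that $q_i=\eta_i\lambda_i^2$ with $\lambda_i$ real and $\eta_i=\pm1$. These $\lambda_i$ give a real solution of $E(A^\eta)$. $\square$

\subsection{Degeneration of the system}

We solve $E(A)$ by the inductive method of Sottile \cite{So2}. A related system, whose real solutions are the lines tangent to given quadrics, is studied in \cite{ST}.

For $a<b$, let $\Omega_{ab}\subset G$ be the Schubert variety on which $y_{a'b'}=0$ unless $a'\geq a$ and $b'\geq b$. We use the following standard facts. The variety $\Omega_{ab}$ has dimension $2m+3-a-b$, and its open cell is $\{y_{ab}\neq0\}$. The divisor of $y_{ab}$ on $\Omega_{ab}$ is $\Omega_{a+1,b}+\Omega_{a,b+1}$, where a term is omitted if its indices do not form an increasing pair in $\{1,\dots,m+2\}$. Finally, $\Omega_{ab}$ is smooth along the open cells of these divisors.

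A {\it path} is a sequence of increasing pairs which starts at $(m+1,m+2)$, and in which each step lowers one of the two entries by one. There are $C_m$ paths ending at $(1,2)$. Let $\epsilon=(\epsilon_{ji})$ be a $2m\times(m+2)$ matrix of signs. A path is said to be {\it $\epsilon$-admissible} if $\epsilon_{ji}\epsilon_{j,i+1}=-1$ whenever its $j$-th step lowers an entry from $i+1$ to $i$.

\begin{prop}\label{propdegen}
There are $\tau_1,\dots,\tau_{2m}>0$ with the following property. For every $\epsilon$, the system $E(A)$ with $A_{ji}=\epsilon_{ji}\tau_j^{\,i}$ has exactly $4^mC_m$ solutions, all of them simple. The number of real ones is $4^m$ times the number of $\epsilon$-admissible paths ending at $(1,2)$.
\end{prop}
\pf
We choose $\tau_1,\tau_2,\dots$ successively, so that the following holds for every $\epsilon$ and every $\Omega_{ab}$ of dimension $j$.

\smallskip
{\it The first $j$ equations cut $\Omega_{ab}$ transversally, in a finite subset of its open cell. This subset consists of $2^j$ points for each path ending at $(a,b)$. These points are all real if the path is $\epsilon$-admissible, and all non real otherwise.}
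\smallskip

This is clear for $j=0$, and the case $j=2m$ is the proposition. Assume it for $j-1$ and let $\Omega_{ab}$ have dimension $j$. On $\Omega_{ab}$, the $j$-th equation divided by $\tau_j^{a+b}$ tends to $\pm y_{ab}^2=0$ as $\tau_j\to0$. By compactness, the solutions of the first $j$ equations tend to the solutions of the first $j-1$ equations on $\Omega_{a+1,b}\cup\Omega_{a,b+1}$.

Let $y$ be one of the latter. It lies in the open cell of one of these divisors, say $\Omega_{a'b'}$. By transversality, the first $j-1$ equations cut out a smooth curve in $\Omega_{ab}$ near $y$, on which $x=y_{ab}/y_{a'b'}$ is a local coordinate. Apart from $y_{a'b'}$, every Pl\"ucker coordinate whose indices add up to $a+b+1$ vanishes at $y$. On this curve, the $j$-th equation divided by $\tau_j^{a+b}y_{a'b'}^2$ therefore reads
$$\epsilon_{ja}\epsilon_{jb}\,x^2+\tau_j\big(\epsilon_{ja'}\epsilon_{jb'}+O(x^2)\big)+O(\tau_j^2)=0 .$$
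Suppose that the step from $(a',b')$ to $(a,b)$ lowers $i+1$ to $i$. For small $\tau_j>0$, this equation has exactly two roots near $0$. They are simple, and
$$x=\pm\sqrt{-\epsilon_{ji}\epsilon_{j,i+1}\tau_j}\,(1+o(1)).$$
If $y$ is not real, neither are these two solutions. If $y$ is real, the curve and the equation are real, and the two solutions are real exactly when $\epsilon_{ji}\epsilon_{j,i+1}=-1$. There are finitely many $\epsilon$, $\Omega_{ab}$ and $y$ to consider, so one small $\tau_j$ suits all of them. $\square$

\subsection{Proof of Theorem \ref{theopoints}}

Let $A$ be one of the matrices of Proposition \ref{propdegen}. Each $A^\eta$ is again such a matrix, so all the solutions of all the systems $E(A^\eta)$ are simple. Since $G$ is compact, their numbers of complex and of real solutions do not change under a small real perturbation of $A$. Such a perturbation can make $A$ generic. By Proposition \ref{propgale}, the number of curves is then $4^mC_m/2^{m+1}=2^{m-1}C_m$.

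1) Take $\epsilon_{ji}=(-1)^i$. Every path is admissible, so all the solutions of $E(A)$ are real. Hence all the curves are real.

2) Take $\epsilon_{1,m+1}=-1$ and all the other signs equal to $+1$. Let $\eta\in\{\pm1\}^{m+2}$ and consider a path ending at $(1,2)$. Its first step necessarily lowers the first entry from $m+1$ to $m$. Its second entry goes from $m+2$ to $2$, and $m\geq2$, so some later step also lowers an entry from $m+1$ to $m$. For the path to be admissible for the signs $(\eta_i\epsilon_{ji})$, the first of these steps requires $\eta_m\eta_{m+1}=1$, while the later one requires $\eta_m\eta_{m+1}=-1$. So no path is admissible, and none of the systems $E(A^\eta)$ has a real solution. By Proposition \ref{propgale}, none of the curves is real. $\square$

\subsection{Final remarks}

1) None of the three hypotheses of Theorem \ref{maintheo} can be dropped. The line through two real points of $\C P^2$ is real, and there $n$ is even. The line through two real points of $\C P^3$ is real, and there the real constraints have odd codimension. The line through two conjugate points of $\C P^3$ is real, and there $r=0$. In the proof, the hypothesis $r\geq1$ provides property c), without which the bound of Proposition \ref{propdim} would be $D$.

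2) We do not determine the minimum of $R^d$ when real points and real lines of $\C P^3$ occur together. It is not always zero, since there are five twisted cubics through five points which meet two lines.

3) We have not proved Theorem \ref{theofamily} in the presence of conjugate pairs. The dimension count of Proposition \ref{propdim} uses that each node costs one parameter, and this can fail for stable maps of positive genus.

\end{document}
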